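\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\CN{\mathbb C^N}
\newcommand\E{\mathcal E}
\newcommand\Lb{$\mathcal L$-basis}
\newcommand\eps{\varepsilon}
\newcommand\lm{\lambda}
\newcommand\Lm{\Lambda}
\newcommand\Om{\Omega}
\newcommand\tl{\tilde}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\begin{center}
{\LARGE\bf Landau's density conditions are generically\\[2mm]
sufficient for families of exponentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\centerline{Abstract}
\noindent
Scalar and vector exponentials $e^{2\pi i\lm_k\cdot t}\eta_k$,
$\eta_k\in\CN$, are considered on a bounded set $S\subset\R^d$.
H.~Landau found the density conditions on $\{\lm_k\}$ which are necessary for
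the Riesz sequence and frame properties. In their strict form they are
sufficient for separated scalar families on an interval, but not for
disconnected sets, in several variables, or for vector families. We prove that
in all these cases they become sufficient after an arbitrarily small uniform
perturbation of the given family. A generic family satisfies the converse of
Landau's theorem for all open, respectively compact, sets $S$ at once. For
vector exponentials on an interval we show that it is enough to perturb the
vectors, and we find the generic critical time in the vector Ingham--Beurling
theorem.
\end{quotation}

\section{Introduction}

Exponential families $\{e^{2\pi i\lm_k\cdot t}\}$ on a bounded set
$S\subset\R^d$ are a common tool of two subjects. In sampling theory $S$ is the
spectrum of a signal and $\lm_k$ are the points where the signal is measured.
In control theory $S$ is the period of observation and $\lm_k$ are the
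eigenfrequencies of a system; $N$ sensors give rise to vector exponentials
$e^{2\pi i\lm_kt}\eta_k$, $\eta_k\in\CN$ \cite{AI95}. In both subjects one needs
to know when such a family is a frame, and when it is an {\it \Lb}, that is, a
Riesz basis in the closure of its span (a Riesz sequence).

The classical answer uses the uniform densities of $\Lm=\{\lm_k\}$,
$$
D^+=\lim_{R\to\infty}\sup_x\frac{n(x,R)}{R^d},\qquad
D^-=\lim_{R\to\infty}\inf_x\frac{n(x,R)}{R^d},
$$
where $n(x,R)$ is the number of indices $k$ with $\lm_k\in x+[0,R)^d$.

\begin{theorem}\label{classical}
Let $\Lm$ be uniformly discrete, i.e.\ $\inf_{j\ne k}|\lm_j-\lm_k|>0$, and let
$\E=\{e^{2\pi i\lm_k\cdot t}\}$.

(i) {\rm(Landau \cite{Landau})} If $\E$ is an \Lb\ in $L^2(S)$, then
$D^+\le|S|$. If it is a frame, then $D^-\ge|S|$.

(ii) {\rm(Beurling \cite{Beurling}, Kahane \cite{Kahane})} Let $d=1$ and let
$S$ be an interval. If $D^+<|S|$, then $\E$ is an \Lb\ in $L^2(S)$. If
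$D^->|S|$, then it is a frame.
\end{theorem}

For scalar families on an interval much more is known. Pavlov \cite{Pavlov}
described the Riesz bases. Avdonin and Ivanov \cite{AI01} carried this
description over to frequencies which gather in groups, with divided
differences in place of exponentials, and the matching form of (ii) is proved
in \cite{AM,BKL}.

Outside this setting assertion (ii) is false. If
$S=(0,\frac12)\cup(1,\frac32)\cup(2,\frac52)$, then $|S|>1$, but the
exponentials with integer frequencies are not an \Lb, since a periodic function
can vanish on $S$. In the plane, the lattice $M\Z\times M^{-2}\Z$ has density
$M$, but for $M>1$ it does not give a frame on the unit square. For vector
exponentials on $(0,T)$ with uniformly discrete frequencies and unit vectors
$\eta_k\in\CN$, Barhoumi, Komornik and Mehrenberger \cite{BKM} showed that the
critical time for the \Lb\ property lies between $D^+/N$ and $D^+$, and that it
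can take any value in this range.

Positive results near the critical density have been obtained for specially
constructed frequencies. The closest to ours is due to Olevskii and Ulanovskii
\cite{OU08,OU16}. They found arbitrarily small perturbations of the integer
lattice which give an \Lb\ on every open set of measure greater than one, and a
frame on every compact set of measure less than one. Matei and Meyer \cite{MM}
showed that simple quasicrystals are universal in the same sense. Periodic
constructions are given in \cite{Marzo}, and Bownik and van Velthoven \cite{BV}
have recently obtained Riesz sequences of almost critical density in very
general spaces. These theorems produce some good set of frequencies. They leave
open whether a {\it given} family of admissible density is close to a good one,
or whether it can be bad for a reason which survives small perturbations.

In the present paper we show that there is no such reason. For every $d$ and
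$N$, and for every sequence $\Lm$ with a bounded number of points in each unit
cube, an arbitrarily small uniform perturbation turns the family into an \Lb\
on a given open set $S$ with $N|S|>D^+$, and into a frame on a given compact
set $S$ with $N|S|<D^-$ (Theorem \ref{main}). No periodicity or separation is
assumed. It follows that a generic family has these properties for all such
$S$ simultaneously (Theorem \ref{generic}). For vector exponentials on an
interval the frequencies need not be moved: the smallest time $D^+/N$ allowed
by \cite{BKM} is attained for generic vectors $\eta_k$ (Theorem \ref{fixed}).

The difficulty is to obtain a lower bound which is uniform over the whole
frequency space. We cover this space by boxes of a large size $R$ and perturb
the family at random. Analytic continuation from a periodic family shows that
the volume spanned by the exponentials of a box is usually at least
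$\exp(-R^{d+\kappa})$, with a small $\kappa>0$. By itself this says little
about the smallest singular value. The main point is that, owing to the strict
density inequality, a very small singular value brings many others with it,
and together they would make the volume too small. This gives the lower bound
$\exp(-R^{1-\kappa})$ in a typical box, which is large enough for the boxes to
be joined together. The Lov\'asz local lemma makes all boxes typical at once.

\begin{remark}\rm
The passage from local or uniform-norm estimates to $L^2$ estimates by means of
a band-limited window goes back to Beurling and is used throughout
\cite{OU16}. Determinants appear in sampling theory through Fekete points, see
\cite{LO}. The principle that a degeneracy at a generic point forces many other
degeneracies is familiar from the work of Ein, K\"uchle and Lazarsfeld
\cite{EKL} on Seshadri constants.
\end{remark}

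\begin{remark}\rm
Nothing is asserted at the critical density. There the two properties cannot in
general be combined, since some sets carry no Riesz basis of exponentials
\cite{KNO}; balls in $\R^d$, $d\ge2$, are among them \cite{OC}.
\end{remark}

\section{Main Results}

A sequence $\Lm=\{\lm_k\}$ in $\R^d$, possibly with repetitions, is called
{\it relatively uniformly discrete} if $\sup_x n(x,1)<\infty$. For such a
sequence and any bounded $S$ the Bessel inequality
\begin{equation}\label{bessel}
\Big\|\sum c_ke^{2\pi i\lm_k\cdot t}\Big\|^2_{L^2(S)}\le C\sum|c_k|^2
\end{equation}
holds, with $C$ depending only on $S$ and $\sup_x n(x,1)$ (see
\cite{OU16,Young}).

\subsection{The space of exponential families}

For a point $p=(\mu,\eta)\in\R^d\times\CN$ put
$$
e_p(t)=e^{2\pi i\mu\cdot t}\eta .
$$
We identify $\R^d\times\CN$ with $\R^q$, $q=d+2N$, and write $|p|_\infty$ for
the maximum norm.

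Fix a relatively uniformly discrete $\Lm$. Let $X$ be the set of all sequences
$P=\{p_k\}$, $p_k=(\mu_k,\eta_k)$, for which $\mu_k-\lm_k$ and $\eta_k$ are
bounded. With the distance
$$
\dist(P,P')=\sup_k|p_k-p_k'|_\infty
$$
it is a complete metric space. All the sequences $\{\mu_k\}$ are relatively
uniformly discrete and have the same densities $D^\pm$ as $\Lm$. We write
$\E(P)=\{e_{p_k}\}$.

By (\ref{bessel}), only lower estimates are in question. The family $\E(P)$ is
an \Lb, respectively a frame, in $L^2(S;\CN)$ if for some $A>0$, called a
{\it lower bound},
$$
\Big\|\sum c_ke_{p_k}\Big\|^2\ge A\sum|c_k|^2,
\quad\mbox{respectively}\quad
\sum|\langle h,e_{p_k}\rangle|^2\ge A\|h\|^2 ,
$$
for all finite sequences $\{c_k\}$, respectively all $h\in L^2(S;\CN)$.

\begin{lemma}\label{open}
For a bounded $S$, each of these two properties defines an open subset of $X$.
\end{lemma}

\begin{proof}
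Let $\dist(P,P')\le\eps\le1$. We have
$$
e_{p_k'}-e_{p_k}=e^{2\pi i\mu_k\cdot t}\Big(\eta_k'-\eta_k+
\sum_{\alpha\ne0}\frac{(2\pi it)^\alpha(\mu_k'-\mu_k)^\alpha}{\alpha!}\,
\eta_k'\Big).
$$
Applying (\ref{bessel}) term by term, we see that the operators
$\{c_k\}\mapsto\sum c_ke_{p_k}$ and $\{c_k\}\mapsto\sum c_ke_{p_k'}$ differ in
norm by at most $C\eps$. The two properties say that this operator, or its
adjoint, is bounded below.
\end{proof}

\subsection{Converse of Landau's theorem}

\begin{theorem}\label{main}
Let $P\in X$ and $0<\eps\le1/2$.

(i) If $S$ is bounded and open and $N|S|>D^+$, there exists $\tl P$ with
$\dist(P,\tl P)\le\eps$ such that $\E(\tl P)$ is an \Lb\ in $L^2(S;\CN)$.

(ii) If $S$ is compact and $N|S|<D^-$, there exists $\tl P$ with
$\dist(P,\tl P)\le\eps$ such that $\E(\tl P)$ is a frame in $L^2(S;\CN)$.

In both cases one can achieve the lower bound $\exp(-C|\log\eps|^{4d+8})$,
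where $C$ depends only on $P$ and $S$.
\end{theorem}

We say that a property of points of a complete metric space is {\it generic}
if it holds on a dense $G_\delta$ set.

\begin{theorem}\label{generic}
For a generic $P\in X$ the family $\E(P)$ is an \Lb\ in $L^2(S;\CN)$ for every
bounded open $S$ with $N|S|>D^+$, and a frame in $L^2(S;\CN)$ for every compact
$S$ with $N|S|<D^-$.

With $N=1$, the same is true of the family $\{e^{2\pi i\mu_k\cdot t}\}$ for a
generic sequence $\{\mu_k\}$ at a bounded uniform distance from $\Lm$.
\end{theorem}

For $\Lm=\Z^d$ the last assertion gives the universal sets of Olevskii and
Ulanovskii. It also shows, for example, that the points of the lattice
$M\Z\times M^{-2}\Z$ can be moved by arbitrarily small amounts so as to give a
frame on every compact set of area less than $M$, although the gaps of width
almost $M$ remain.

\subsection{Vector exponentials with prescribed frequencies}

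Now let $d=1$, and let $\{\lm_k\}$ be a nondecreasing sequence indexed by
consecutive integers. Only the vectors $\eta_k$ are allowed to vary, in the
Banach space $\ell^\infty(\CN)$.

\begin{theorem}\label{fixed}
(i) If $\{e^{2\pi i\lm_kt}\eta_k\}$ is an \Lb\ in $L^2(0,T;\CN)$ for some
bounded sequence $\{\eta_k\}$, then $T\ge D^+/N$ and
\begin{equation}\label{gap}
\gamma:=\inf_k(\lm_{k+N}-\lm_k)>0 .
\end{equation}

(ii) If (\ref{gap}) holds, then for a generic $\{\eta_k\}\in\ell^\infty(\CN)$
this family is an \Lb\ in $L^2(0,T;\CN)$ for every $T>D^+/N$.
\end{theorem}

For uniformly discrete $\Lm$ the bound $T\ge D^+/N$ is proved in \cite{BKM}.
The new assertion is (ii). Condition (\ref{gap}) means that $\Lm$ is a union of
$N$ uniformly discrete sequences, so groups of up to $N$ close frequencies, as
in \cite{AI01}, are allowed.

\subsection{Application to an observation problem}

Consider a conservative system $\dot x=iHx$. We assume that the self-adjoint
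operator $H$ has an orthonormal basis of eigenvectors $\varphi_k$, and that its
eigenvalues $\omega_k$ form a nondecreasing relatively uniformly discrete
sequence of upper density $D$. A {\it sensor with $N$ channels} is a linear map
$B$ from the linear span of the $\varphi_k$ to $\CN$ such that
$\|B\|_*:=\sup_k|B\varphi_k|<\infty$. The pair $(H,B)$ is
{\it exactly observable on} $S\subset\R$ if, for some $c>0$ and all $x$ in this
span,
$$
\int_S|Be^{itH}x|^2\,dt\ge c\|x\|^2 .
$$

\begin{proposition}
Put $T_*=2\pi D/N$.

(i) No sensor makes the system exactly observable on an interval shorter than
$T_*$.

(ii) If $\inf_k(\omega_{k+N}-\omega_k)>0$, a generic sensor makes it exactly
observable on every interval longer than $T_*$.

(iii) For any $B$ and $\eps>0$ there are a sensor $\tl B$ and a self-adjoint
operator $\tl H$ with the eigenvectors $\varphi_k$, such that
$\|\tl B-B\|_*<\eps$, $\|\tl H-H\|<\eps$, and $(\tl H,\tl B)$ is exactly
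observable on every bounded open set of measure greater than $T_*$.
\end{proposition}

\begin{proof}
Since $Be^{itH}\sum c_k\varphi_k=\sum c_ke^{i\omega_kt}B\varphi_k$, exact
observability is the \Lb\ property for $\lm_k=\omega_k/2\pi$ and
$\eta_k=B\varphi_k$. Here $D^+=2\pi D$, and Theorems \ref{fixed} and
\ref{generic} apply.
\end{proof}

An example is the wave equation on a finite connected network of unit speed
strings of total length $\ell$, with Kirchhoff conditions and at least one
fixed end. The number of its eigenfrequencies in $(0,\omega)$ is
$\ell\omega/\pi+O(1)$ \cite{BK}, so $T_*=2\ell/N$, whatever the shape of the
network. The perturbations here act on the modes and are not local in space.
The proposition does not give the optimal time for one particular arrangement
of point sensors.

\section{Proofs}

\subsection{Random perturbations and volumes}\label{prelim}

Fix $P\in X$. Let $R$ be a large integer, and put
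$$
\kappa=\frac1{2d+4},\qquad \rho=R^{1-2\kappa},\qquad \tau=R^{1-\kappa},
\qquad\mbox{so that}\quad \rho^{d+1}=R^{d+2\kappa}.
$$
We always assume that
\begin{equation}\label{range}
\exp(-R^{\kappa/2})\le\eps\le1 .
\end{equation}
For $a\in\Z^d$ introduce the {\it box} $Q_a=R(a+[-1,2)^d)$, its central cube
$Q_a^0=R(a+[0,1)^d)$, and the set of indices $K_a=\{k:\mu_k\in Q_a\}$. The
central cubes tile $\R^d$, and $\#K_a\le CR^d$.

The letters $C,c$ denote positive constants. They may depend on $P$, $S$ and
the auxiliary objects chosen in terms of them, but not on $R$, $\eps$ or $a$.
All estimates are claimed for $R\ge R_0$, where $R_0$ has the same dependence.

To {\it perturb} points $p_k$ means to choose points
$\tl p_k=(\tl\mu_k,\tl\eta_k)$ independently and uniformly in the cubes
$|\tl p_k-p_k|_\infty\le\eps$. An event has {\it high probability} if its
probability tends to one as $R\to\infty$, uniformly in $a$ and in $\eps$
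satisfying (\ref{range}).

We use the following Remez inequality \cite[Lemma 1]{Kov}. There is an absolute
constant $C_0\ge1$ such that, if $f$ is an entire function, $|f(0)|\ge1$,
$M=\max_{|z|\le4}|f(z)|$, and $E\subset[0,1]$ has positive measure, then
\begin{equation}\label{kov}
\sup_{[0,1]}|f|\le(C_0/|E|)^{\log_2M}\sup_E|f| .
\end{equation}
The passage to several variables is that of Brudnyi and Ganzburg \cite{BG}.

\begin{lemma}\label{remez}
Let $K\subset\R^s$ be a compact convex body and $x_0\in K$. Let $g$ be an
entire function on $\mathbb C^s$ with values in a Hilbert space,
$g(x_0)\ne0$, and suppose that for some $b\ge1$
$$
\|g(x_0+z(x-x_0))\|\le e^b\|g(x_0)\|,\qquad x\in K,\quad |z|\le4 .
$$
Then for every $\theta>0$
$$
\big|\{x\in K:\|g(x)\|\le e^{-\theta}\|g(x_0)\|\}\big|
\le C_0\,s\,|K|\,e^{-\theta/2b}.
$$
\end{lemma}

\begin{proof}
Denote the set on the left by $E$. For $x\in K$ apply (\ref{kov}) to
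$f(z)=\langle g(x_0+z(x-x_0)),g(x_0)\rangle/\|g(x_0)\|^2$. It follows that $E$
occupies at most the fraction $\beta=C_0e^{-\theta/2b}$ of the segment
$[x_0,x]$. If $r(\omega)$ is the length of the part of $K$ on the ray from
$x_0$ in the direction $\omega$, polar coordinates give
$|E|\le\beta\int r(\omega)^s\,d\omega=\beta s|K|$.
\end{proof}

Let $\sigma$ be a finite positive measure with bounded support. As a function
of $q$ real variables, $p\mapsto e_p$ extends to an entire function with values
in $L^2(\sigma;\CN)$. If the last $2N$ coordinates of $p\in\mathbb C^q$ are
bounded by a constant, then
\begin{equation}\label{growth}
\|e_p\|\le Ce^{C|\operatorname{Im}\mu|}.
\end{equation}
The {\it volume} of the points $p_1,\dots,p_n$ in $L^2(\sigma;\CN)$ is
$\|e_{p_1}\wedge\dots\wedge e_{p_n}\|$, the square root of the Gram determinant.
It is the product of the distances from each $e_{p_j}$ to the span of the
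preceding vectors. It is also the product of the singular values of the
{\it synthesis operator} $\{c_j\}\mapsto\sum c_je_{p_j}$.

Suppose that $n\le CR^d$, $\|e_{p_j}\|\le C$, and $J$ of these singular values
do not exceed $e^{-\tau/2}$. The squares of all singular values add up to at
most $CR^d$, and $x\le e^{x^2/2}$. Hence
\begin{equation}\label{many}
\mbox{volume}\le\exp(CR^d-J\tau/2).
\end{equation}

\begin{lemma}\label{volume}
Let $\sigma$ have mass at most $C$ and be supported in $\{|t|\le C\}$, and let
$n\le CR^d$. Let $p_1,\dots,p_n$ and $p_1^*,\dots,p_n^*$ be points with
$|\eta_j|\le C$ and $|p_j-p_j^*|_\infty\le C$, and let the volume of
$p_1^*,\dots,p_n^*$ be at least $\exp(-CR^d)$. Then with high probability the
volume of $\tl p_1,\dots,\tl p_n$ is at least $\exp(-R^{d+\kappa})$.

If $p_j$ and $p_j^*$ have the same frequency for every $j$, this remains true
when only the vectors $\eta_j$ are perturbed.
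\end{lemma}

\begin{proof}
Put $\mathbf p=(p_1,\dots,p_n)$, define $\mathbf p^*$ in the same way, and let
$g(x_1,\dots,x_n)=e_{x_1}\wedge\dots\wedge e_{x_n}$. By (\ref{growth}),
$\|g\|\le\exp(CR^d)$ at all complex points whose distance from $\mathbf p$ in
the maximum norm is bounded by a constant. Let $K$ be the cube of possible
perturbations of $\mathbf p$.

First apply Lemma \ref{remez} to the function
$z\mapsto g(\mathbf p^*+z(\mathbf p-\mathbf p^*))$ on $[0,1]$, with $x_0=0$ and
$b=CR^d$. The values of $z$ in an interval of length $c\eps$ ending at $1$ give
points of $K$. Therefore there is $\mathbf x\in K$ with
$$
\|g(\mathbf x)\|\ge\exp\big(-CR^d\log(C/\eps)\big)\ge\exp(-CR^{d+\kappa/2}).
$$
Now apply Lemma \ref{remez} in $K$, with $x_0=\mathbf x$, $s=qn$ and
$b=CR^{d+\kappa/2}$. The probability that $\|g\|\le\exp(-R^{d+\kappa})$ is at
most $CR^d\exp(-cR^{\kappa/2})$. For the last assertion, regard $g$ as a
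function of the vectors $\eta_j$ alone.
\end{proof}

\begin{lemma}\label{local}
For each $a$ let $G_a$ be a closed condition on the points $\tl p_k$,
$k\in K_a$, which holds with high probability. Then for $R\ge R_0$ there is a
perturbation $\tl P$ satisfying all the conditions $G_a$.
\end{lemma}

\begin{proof}
The Lov\'asz local lemma \cite[Ch.~5]{AS} states the following. If each of
finitely many events is independent of the collection of all the others except
at most $\Delta$, and has probability at most $1/(e(\Delta+1))$, then with
positive probability none of them occurs. A box meets $5^d-1$ other boxes, so
any finite set of the conditions $G_a$ can be satisfied. The product of the
perturbation cubes is compact, and hence all of them can be satisfied.
\end{proof}

The points $p_j^*$ will be taken from a periodic family of the kind used in
\cite{Marzo}. Let $L$ be a positive integer dividing $R$. We call the cubes
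$L(a'+[0,1)^d)$, $a'\in\Z^d$, {\it cells}; every box is a union of cells. Let
\begin{equation}\label{omega}
\Om=\bigcup_{l=1}^m\big(x_l+[0,1/L)^d\big),\qquad m=L^d|\Om|,
\end{equation}
with distinct $x_l\in L^{-1}\Z^d$. The functions $y\mapsto e^{2\pi iy\cdot x_l}$
are linearly independent on $[0,L)^d$. So there are $y_1,\dots,y_m$ in this cube
such that the matrix $(e^{2\pi iy_j\cdot x_l})$ is invertible. Let
$\mathbf e_1,\dots,\mathbf e_N$ be the standard basis of $\CN$. We call
$(y_j+La',\mathbf e_\nu)$ the {\it reference points}. There are $Nm$ of them in
each cell.

Besides the Lebesgue measure on $\Om$ we need the measure $\sigma_R$ which puts
mass $(3R)^{-d}$ at each point of $\Om\cap(3R)^{-1}\Z^d$. Its total mass is
$|\Om|$. The dimension of $L^2(\sigma_R;\CN)$ is $Nm(3R/L)^d$, which is the
number of reference points in a box.

\begin{lemma}\label{reference}
For either of these two measures, any set of reference points in one box has
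volume at least $\exp(-CR^d)$.
\end{lemma}

\begin{proof}
It is enough to bound the singular values from below by a constant, and we may
take $N=1$. For $t=x_l+y$, $y\in[0,1/L)^d$, we have
$$
\sum_{j,a'}c_{j,a'}e^{2\pi i(y_j+La')\cdot t}
=\sum_je^{2\pi iy_j\cdot x_l}h_j(y),\qquad
h_j(y)=e^{2\pi iy_j\cdot y}\sum_{a'}c_{j,a'}e^{2\pi iLa'\cdot y}.
$$
The sum over $l$ of the squared moduli is at least $c\sum_j|h_j(y)|^2$. The
index $a'$ runs through a cube of $(3R/L)^d$ integer points, so the functions
$e^{2\pi iLa'\cdot y}$ are orthogonal on $[0,1/L)^d$, with squared norm
$L^{-d}$, both for the Lebesgue measure and for the discrete one. Integration
in $y$ completes the proof.
\end{proof}

Finally, write $F_\delta$ for the open $\delta$-neighbourhood of a set $F$. For
a given $\delta>0$ fix a smooth function $\psi$, of a suitable Gevrey class,
with compact support in $\{|y|<\delta\}$, such that
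$$
\phi(\mu):=\int\psi(y)e^{2\pi i\mu\cdot y}dy\quad\mbox{satisfies}\quad
\phi(0)=1,\quad|\phi(\mu)|\le C\exp(-|\mu|^{1-\kappa/2}),\quad\mu\in\R^d .
$$
If a sequence $\{w_k\}$ has at most $C$ points in each unit cube, then
\begin{equation}\label{tail}
\sum_{|w_k|\ge R/2}|\phi(w_k)|\le e^{-2\tau}.
\end{equation}

\subsection{Proof of Theorem \ref{main}(i)}

We first reduce the problem to a single box.

\begin{lemma}\label{glue}
Let $\Om$ be a measurable set with $\Om_\delta\subset S$, and let
$\dist(P,\tl P)\le1$. Suppose that for every $a$ and all coefficients $c_k$
\begin{equation}\label{box}
\max_{k\in K_a}|c_k|\le
e^{\tau}\Big\|\sum_{k\in K_a}c_ke_{\tl p_k}\Big\|_{L^2(\Om)} .
\end{equation}
Then $\E(\tl P)$ is an \Lb\ in $L^2(S;\CN)$ with lower bound $ce^{-2\tau}$.
\end{lemma}

\begin{proof}
Let $u=\sum c_ke_{\tl p_k}$ be a finite sum. For each index $j$ put
$$
u_j(t)=\int\psi(y)u(t+y)e^{-2\pi i\tl\mu_j\cdot y}dy
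=\sum_kc_k\,\phi(\tl\mu_k-\tl\mu_j)\,e_{\tl p_k}(t).
$$
The dual form of (\ref{bessel}), applied for each $t\in\Om$ to
$y\mapsto\psi(y)u(t+y)$, gives
$$
\sum_j\|u_j\|^2_{L^2(\Om)}\le C\|u\|^2_{L^2(S)} .
$$
Choose $a$ with $\mu_j\in Q_a^0$. If $k\notin K_a$, then
$|\tl\mu_k-\tl\mu_j|\ge R/2$. Applying (\ref{box}) to the part of $u_j$ with
$k\in K_a$, we get
$$
|c_j|\le e^\tau\|u_j\|_{L^2(\Om)}
+Ce^\tau\sum_{|\tl\mu_k-\tl\mu_j|\ge R/2}|\phi(\tl\mu_k-\tl\mu_j)|\,|c_k| .
$$
By (\ref{tail}), the row and column sums of the matrix in the last sum are at
most $e^{-2\tau}$, and so is its norm in $\ell^2$. Thus
$\|c\|_{\ell^2}\le Ce^\tau\|u\|_{L^2(S)}+Ce^{-\tau}\|c\|_{\ell^2}$, and the
last term can be absorbed.
\end{proof}

Let $S$ be open and $N|S|>D^+$. Choose a set $\Om$ of the form (\ref{omega}) and
$\delta>0$ such that $N|\Om|>D^+$ and $\Om_\delta\subset S$. Replace $L$ by a
large multiple, keeping the same set $\Om$. We may then assume that each cell
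contains at most $NL^d|\Om|-1=Nm-1$ of the frequencies $\mu_k$. All norms and
volumes below are taken in $L^2(\Om;\CN)$.

We claim that (\ref{box}) holds with high probability. Fix a box $Q_a$. For
$k\in K_a$ let $W_k$ be the span of the vectors $e_{\tl p_j}$,
$j\in K_a\setminus\{k\}$. Inequality (\ref{box}) is equivalent to
\begin{equation}\label{distance}
\dist(e_{\tl p_k},W_k)\ge e^{-\tau},\qquad k\in K_a .
\end{equation}

{\it Step 1.} In each cell of the box add one {\it auxiliary point}
$(La',\mathbf e_1)$, where $La'$ is the corner of the cell. Perturb these
points too, independently of the others. A cell now contains at most $Nm$
points, and we match them with distinct reference points of the same cell. By
Lemmas \ref{volume} and \ref{reference}, with high probability the volume $V$
of all the perturbed points of the box, original and auxiliary, is at least
$\exp(-R^{d+\kappa})$.

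{\it Step 2.} For each $k\in K_a$ fix $\lceil\rho\rceil^d$ auxiliary points
whose frequencies are within distance $C\rho$ of $\mu_k$; we call them the
neighbours of $k$. This is possible since $\rho=o(R)$. Let $Z_k$ be the event
that some perturbed neighbour $\tl r$ satisfies
$$
\dist(e_{\tl r},W_k)\ge e^{-\rho}.
$$
Suppose that $Z_k$ fails. Compute $V$ as a product of distances, taking first
the vectors which span $W_k$, then the neighbours of $k$, and then the rest. We
obtain
$$
V\le\exp(CR^d-\rho^{d+1})=\exp(CR^d-R^{d+2\kappa})<\exp(-R^{d+\kappa}).
$$
By Step 1, with high probability all the events $Z_k$, $k\in K_a$, occur
simultaneously.

{\it Step 3.} Neither $W_k$ nor $Z_k$ depends on $\tl p_k$. Fix all the other
random points in such a way that $Z_k$ occurs, and let $\tl r$ be the
corresponding neighbour. Let $g(p)$ be the orthogonal projection of $e_p$ onto
$W_k^\perp$. This is an entire function of $p$, and
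$\|g(\tl r)\|\ge e^{-\rho}$. The convex body
$$
K=\{(\mu,\eta):|\mu-\mu_k|\le C\rho,\ |\eta|\le C\}\subset\R^q
$$
contains $\tl r$ and the perturbation cube of $p_k$. By (\ref{growth}), Lemma
\ref{remez} applies with $x_0=\tl r$, $b=C\rho$ and $\theta=\tau-\rho$. It shows
that the set of $p\in K$ with $\|g(p)\|<e^{-\tau}$ has measure at most
$C\rho^d\exp(-cR^\kappa)$. The perturbation cube has measure $(2\eps)^q$, so by
(\ref{range})
$$
\mathbb P\big(Z_k\ \mbox{occurs and}\ \dist(e_{\tl p_k},W_k)<e^{-\tau}\big)
\le CR^d\exp(qR^{\kappa/2}-cR^\kappa).
$$
The sum of these probabilities over $k\in K_a$ tends to zero. Together with
Step 2 this proves that (\ref{distance}) holds with high probability.

Condition (\ref{box}) is closed and involves only the points $\tl p_k$,
$k\in K_a$. By Lemma \ref{local} it can be satisfied in all boxes, and Lemma
\ref{glue} then shows that $\E(\tl P)$ is an \Lb.

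For a given $\eps\le1/2$ take for $R$ the least multiple of $L$ which is not
less than $R_0$ and $|\log\eps|^{2/\kappa}$. Then (\ref{range}) holds, and
$\tau\le R\le C|\log\eps|^{4d+8}$. This gives the stated lower bound.\qed

\subsection{Proof of Theorem \ref{main}(ii)}

Let $S$ be compact and $N|S|<D^-$. Choose $\delta>0$ and a set $\Om$ of the form
(\ref{omega}) such that $S_{3\delta}\subset\Om$ and $N|\Om|<D^-$. Replacing $L$
by a large multiple, we may assume that $L\ge\sqrt d/\delta$ and that each cell
contains at least $Nm$ of the frequencies $\mu_k$.

Select exactly $Nm$ indices in each cell and match them with the reference
points of that cell. Let $K_a'$ be the set of selected indices in $K_a$. By
Lemmas \ref{volume}, \ref{local} and \ref{reference}, there is a perturbation
$\tl P$ such that for every $a$
\begin{equation}\label{big}
\mbox{the volume of }\{\tl p_k\}_{k\in K_a'}\mbox{ in }L^2(\sigma_R;\CN)
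\mbox{ is at least }\exp(-R^{d+\kappa}).
\end{equation}
We show that this $\tl P$ gives a frame.

For $h\in L^2(S_\delta;\CN)$ put $f(z)=\int h(t)e^{-2\pi iz\cdot t}dt$, so that
$\langle h,e_p\rangle=\langle f(\mu),\eta\rangle$ for $p=(\mu,\eta)$.

\begin{lemma}\label{sup}
For every such function $f$,
$$
\sup_{\R^d}|f|\le e^\tau\sup_k|\langle f(\tl\mu_k),\tl\eta_k\rangle| .
$$
\end{lemma}

\begin{proof}
The function $f$ tends to zero at infinity, so $|f|$ attains its maximum on
$\R^d$. Suppose that the lemma is false. Then we may assume that
$$
\sup_{\R^d}|f|=|f(z_0)|=1,\quad z_0\in Q_a^0,\qquad
|\langle f(\tl\mu_k),\tl\eta_k\rangle|<e^{-\tau}\quad\mbox{for all }k .
$$
From $f$ we construct many independent vectors which are almost orthogonal to
all $e_{\tl p_k}$, $k\in K_a'$.

By the Phragm\'en--Lindel\"of principle, $|f(x+iy)|\le e^{C|y|}$. Apply Lemma
\ref{remez} in the cube $K=z_0+[0,\rho]^d$, with $x_0=z_0$ and $b=C\rho$. For a
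large enough constant $C_1$, it shows that $|f|>e^{-C_1\rho}$ on at least half
of $K$. Averaging over the translates of the lattice $L\Z^d$, we find points
$z_1,\dots,z_J\in K$ in one translate such that
$$
|f(z_j)|>e^{-C_1\rho},\qquad \frac{\rho^d}{2L^d}\le J\le R^d .
$$

Put
$$
\chi(z)=\phi(z)\prod_{l=1}^d\frac{\sin(\pi z^{(l)}/L)}{\pi z^{(l)}/L},
\qquad
F_j(z)=\sum_{n\in\Z^d}f(z+3Rn)\,\chi(z+3Rn-z_j),
$$
where $z^{(l)}$ are the coordinates of $z$. We have $\chi(0)=1$, $\chi=0$ at
the other points of $L\Z^d$, and $|\chi|\le|\phi|$ on $\R^d$. The Fourier
transform of $\chi$ is smooth and supported in $\{|y|<2\delta\}$. Hence
$f(z)\chi(z-z_j)$ is the Fourier transform of a smooth function $h_j$ vanishing
outside $\Om$. By the Poisson summation formula,
$$
F_j(z)=\int h_j(t)e^{-2\pi iz\cdot t}d\sigma_R(t).
$$
Since $L$ divides $R$ and $\rho<3R$, we also have $F_j(z_j)=f(z_j)$ and
$F_j(z_i)=0$ for $i\ne j$.

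Let $v=\sum\alpha_jh_j$, where $\max|\alpha_j|=1$. Evaluating
$\sum\alpha_jF_j$ at the points $z_j$, we get
\begin{equation}\label{below}
\|v\|_{L^2(\sigma_R)}\ge|\Om|^{-1/2}e^{-C_1\rho}.
\end{equation}
In particular, the $h_j$ span a subspace of dimension $J$ in
$L^2(\sigma_R;\CN)$.

On the other hand, let $k\in K_a'$. In the sum which defines
$\langle F_j(\tl\mu_k),\tl\eta_k\rangle$, the term with $n=0$ is at most
$Ce^{-\tau}$ in modulus. For $n\ne0$ the point $\mu_k+3Rn$ lies outside $Q_a$,
so $|\tl\mu_k+3Rn-z_j|\ge R/2$. By (\ref{tail}) these terms contribute at most
$Ce^{-2\tau}$. Thus
\begin{equation}\label{above}
|\langle v,e_{\tl p_k}\rangle_{L^2(\sigma_R)}|\le CJe^{-\tau},\qquad k\in K_a' .
\end{equation}

By (\ref{below}) and (\ref{above}), the operator
$v\mapsto\{\langle v,e_{\tl p_k}\rangle\}_{k\in K_a'}$ has norm at most
$CR^{2d}e^{C_1\rho-\tau}\le e^{-\tau/2}$ on a subspace of dimension $J$. It is
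the adjoint of the synthesis operator, and it acts between spaces of equal
dimension. Therefore the synthesis operator has at least $J$ singular values
not exceeding $e^{-\tau/2}$. Since $J\tau\ge c\rho^{d+1}=cR^{d+2\kappa}$,
estimate (\ref{many}) contradicts (\ref{big}).
\end{proof}

Now let $h\in L^2(S;\CN)$, and let $f$ be its Fourier transform. For any
$w\in\R^d$, Lemma \ref{sup} applies to $f(z)\phi(z-w)$ and gives
$$
|f(w)|^2\le e^{2\tau}\sum_k|\langle h,e_{\tl p_k}\rangle|^2\,
|\phi(\tl\mu_k-w)|^2 .
$$
Integrating in $w$, we obtain
$\|h\|^2\le Ce^{2\tau}\sum_k|\langle h,e_{\tl p_k}\rangle|^2$. The choice of $R$
for a given $\eps$ is the same as in part (i).\qed

\subsection{Proof of Theorem \ref{generic}}

Consider the finite unions of open cubes with rational vertices which satisfy
$N|S|>D^+$, and the finite unions of closed cubes with rational vertices which
satisfy $N|S|<D^-$. There are countably many such sets. For each of them the
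corresponding property holds on an open dense subset of $X$, by Lemma
\ref{open} and Theorem \ref{main}. By Baire's theorem all these properties hold
generically.

An open set with $N|S|>D^+$ contains a set of the first kind, and the \Lb\
property passes to larger bounded sets. A compact set with $N|S|<D^-$ is
contained in a set of the second kind, and the frame property passes to smaller
sets. This proves the first assertion.

For the second, apply Theorem \ref{main} with $N=1$ and $\eta_k=1$. The
resulting numbers satisfy $1/2\le|\tl\eta_k|\le2$, so dividing by them preserves
both properties. Thus for each $S$ the good sequences $\{\mu_k\}$ form an open
dense set, and the same argument applies.\qed

\subsection{Proof of Theorem \ref{fixed}}

(i) Suppose that the family $e_k=e^{2\pi i\lm_kt}\eta_k$ has lower bound $A$.
Any $N+1$ vectors $\eta_k,\dots,\eta_{k+N}$ satisfy a linear relation with
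coefficients of unit $\ell^2$ norm. The same combination of the $e_j$ has norm
at most $C(\lm_{k+N}-\lm_k)$. This gives (\ref{gap}).

The bound on $T$ follows from the usual comparison of traces. Let an interval
$I$ contain $n$ frequencies, and let $\Pi_I$ be the orthoprojector onto the span
of the corresponding $e_k$. For $M\ge1$ let $\Pi$ be the orthoprojector onto the
span of the functions $e^{2\pi ijt/T}\mathbf e_\nu$, $j\in\Z$, with
$\dist(j/T,I)\le M$. For $\lm_k\in I$ we have $\|(1-\Pi)e_k\|^2\le C/M$.
Moreover, $\Pi_I\le A^{-1}\sum_{\lm_k\in I}\langle\cdot,e_k\rangle e_k$. Hence
$$
n=\operatorname{tr}\Pi_I\Pi+\operatorname{tr}\Pi_I(1-\Pi)
\le N\big(T(|I|+2M)+1\big)+\frac{Cn}{AM}.
$$
Letting $|I|\to\infty$ and then $M\to\infty$, we get $D^+\le NT$.

\medskip
(ii) By Lemma \ref{open} and Baire's theorem it is enough to prove, for a fixed
$T>D^+/N$, that the good sequences $\{\eta_k\}$ are dense. Let $\{\eta_k\}$ be
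any bounded sequence, and put $p_k=(\lm_k,\eta_k)$. We use the notation of
subsection \ref{prelim} with $d=1$, but perturb only the vectors. Choose
$\delta>0$ such that $T-4\delta>D^+/N$, and put $\Om=(2\delta,T-2\delta)$ and
$\Om'=(\delta,T-\delta)$.

Let $p_k^*=(\lm_k,\mathbf e_\nu)$, where $\nu\equiv k\pmod N$. For each $\nu$
the frequencies $\lm_k$, $k\equiv\nu$, are uniformly discrete and have upper
density $D^+/N$. By Theorem \ref{classical}(ii), $\{e_{p_k^*}\}$ is an \Lb\ in
$L^2(\Om;\CN)$. So Lemma \ref{volume} shows that with high probability
\begin{equation}\label{big1}
\mbox{the volume of }\{\tl p_k\}_{k\in K_a}\mbox{ in }L^2(\Om;\CN)
\mbox{ is at least }\exp(-R^{1+\kappa}).
\end{equation}

Split $K_a$ into {\it groups} by cutting the sequence at every gap
$\lm_{k+1}-\lm_k\ge\gamma/N$. By (\ref{gap}) a group has at most $N$ elements.
With high probability every group $\Gamma$ satisfies, for all coefficients,
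\begin{equation}\label{group}
\Big\|\sum_{k\in\Gamma}c_ke_{\tl p_k}\Big\|_{L^2(\Om)}
\ge e^{-\rho}\max_{k\in\Gamma}|c_k| .
\end{equation}
Indeed, fix $k\in\Gamma$ and the other vectors of the group. Their span $W$ has
dimension less than $N$, so there is a unit vector $\xi\in\CN$ such that
$e^{2\pi i\lm_kt}\xi$ is orthogonal to $W$. Then
$\dist(e_{\tl p_k},W)\ge|\Om|^{1/2}|\langle\tl\eta_k,\xi\rangle|$, and this is
less than $e^{-\rho}$ with probability at most $Ce^{-\rho}/\eps$. The sum of
these probabilities over $k\in K_a$ tends to zero.

By Lemma \ref{local} there is a perturbation which satisfies (\ref{big1}) and
(\ref{group}) in every box. We claim that it satisfies (\ref{box}) on the
interval $\Om'$. Lemma \ref{glue}, with $S=(0,T)$, will then finish the proof.

Suppose that
$$
u=\sum_{k\in K_a}c_ke_{\tl p_k},\qquad\max|c_k|=1,\qquad
\|u\|_{L^2(\Om')}<e^{-\tau}.
$$
Put $J=\lceil\rho\rceil$. Given a collection $U$ of at most $J$ groups and a
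group $\Gamma\in U$, define
$$
m_\Gamma(\lm)=\prod_j\sin\frac{\pi(\lm-\lm_j)}{6R},
$$
where $j$ runs through the groups of $U$ other than $\Gamma$. This function
vanishes at the frequencies of those groups, and $|m_\Gamma|\le1$ on $\R$. Since
$\rho\log R=o(\tau)$,
$$
|m_\Gamma(\lm_k)|\ge\Big(\frac{\gamma}{3NR}\Big)^{NJ}\ge e^{-\tau/8},
\qquad k\in\Gamma .
$$
Further, $m_\Gamma$ is the Fourier transform of a measure of total variation at
most one, supported in $\{|y|\le NJ/(12R)\}\subset(-\delta,\delta)$. Convolving
$u$ with this measure, we get
\begin{equation}\label{small}
\Big\|\sum_{k\in K_a}c_k\,m_\Gamma(\lm_k)\,e_{\tl p_k}\Big\|_{L^2(\Om)}
<e^{-\tau}.
\end{equation}

Call a group {\it heavy} if it contains an index $k$ with
$|c_k|\ge e^{-\tau/4}$. Assume first that there are at most $J$ heavy groups.
Let $U$ consist of all of them, and let $\Gamma$ contain an index with
$|c_k|=1$. In (\ref{small}) the terms of the other heavy groups vanish. The
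groups which are not heavy contribute at most $CRe^{-\tau/4}$. By
(\ref{group}), the contribution of $\Gamma$ has norm at least
$e^{-\rho-\tau/8}$. This is impossible, because $\rho=o(\tau)$.

So we can take for $U$ a collection of exactly $J$ heavy groups. Consider the
sequences $c^\Gamma=\{c_km_\Gamma(\lm_k)\}_{k\in K_a}$, $\Gamma\in U$. Each
$c^\Gamma$ vanishes on the other groups of $U$ and has an entry of modulus at
least $e^{-3\tau/8}$ on $\Gamma$. Hence, if $\max|\alpha_\Gamma|=1$, the
sequence $\sum\alpha_\Gamma c^\Gamma$ has norm at least $e^{-3\tau/8}$. By
(\ref{small}), its image under the synthesis operator has norm at most
$Je^{-\tau}$. This operator therefore has at least $J$ singular values not
exceeding $e^{-\tau/2}$. Since $J\tau\ge\rho^2=R^{1+2\kappa}$, estimate
(\ref{many}) contradicts (\ref{big1}). The claim, and with it the theorem, is
proved.\qed

\end{document}
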